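\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}

\title[A simplicial Cheeger inequality from the triangle inequality]
{The Cheeger-type inequality on simplicial complexes from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cheeger-type inequality of Steenbergen, Klivans and Mukherjee for the top-dimensional Laplacian of a simplicial complex. The boundary of a chain is split into two vectors, a count shows that one is longer than the other, and the triangle inequality finishes the proof. The argument works directly on the complex and yields the sharp form of the bound at no extra cost. We also give a short verification of the same authors' counterexamples for the cochain complex.
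\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Cheeger inequality bounds an eigenvalue of a Laplacian from below by the square of an isoperimetric constant. The first one was proved for manifolds \cite{cheeger}, and versions for graphs followed \cite{dodziuk,alonmilman,alon}. A simplicial complex has a Laplacian in every dimension. It also has two kinds of isoperimetric constants over $\Z_2$, one defined by the coboundary map \cite{dk} and one by the boundary map. Steenbergen, Klivans and Mukherjee \cite{skm} showed that, at the top of the complex, the boundary constant satisfies a Cheeger inequality under natural hypotheses, while the coboundary constant fails to do so even on balls.

\subsection{Main Results}
Let $X$ be a simplicial $m$-complex with top-dimensional boundary Cheeger number $h_m$, and let $\lambda_m$ be the least eigenvalue of its top-dimensional Laplacian. The main theorem of \cite{skm} is
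\[ h_m \geq \lambda_m \geq \frac{h_m^2}{2(m+1)}. \]
The left inequality assumes that a minimizing chain is orientable, and it follows at once from a test vector. The substance lies in the right inequality, which assumes only that no $(m-1)$-simplex belongs to more than two $m$-simplexes.

We reprove the theorem under exactly these hypotheses (Theorem \ref{main}). For the right inequality, let $f$ be a real $m$-chain of unit length. Each coefficient of $\partial f$ has at most two terms. Collect the larger terms in a vector $a$ and the smaller ones in a vector $b$. Counting shows that $b$ carries at most $(m+1-h_m)/2$ of the total $\norm{a}_2^2+\norm{b}_2^2=m+1$, and so
\[ \norm{\partial f}_2 \geq \norm{a}_2-\norm{b}_2
   \geq \sqrt{\frac{m+1+h_m}{2}}-\sqrt{\frac{m+1-h_m}{2}}. \]
This is already stronger than the required bound.

For completeness we also reprove the negative result of \cite{skm} (Proposition \ref{cochain}). Neither proof relies on any result of that paper.

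\subsection{Related Work}
The proof in \cite{skm} parallels Chung's proof for graphs with Dirichlet boundary \cite{chung}. The shortest earlier argument that we know is the modern form of the same method; see \cite[Appendix A]{cdm} for the Dirichlet case and \cite[Lemma 5.7]{bss} for a recent account with a random threshold. In the present setting it has four steps, where sums run over adjacent pairs of $m$-simplexes.
\begin{enumerate}
\item[(i)] Replace $f$ by $u=|f|$, extended by zero across the boundary.
\item[(ii)] Use level sets to bound $\sum|u(\sigma)^2-u(\tau)^2|$ from below.
\item[(iii)] Factor each difference of squares and apply Cauchy--Schwarz.
\item[(iv)] Bound the resulting conjugate sum $\sum(u(\sigma)+u(\tau))^2$ from above.
\end{enumerate}
Our proof keeps a level-set count, as in (ii). Steps (i), (iii) and (iv) give way to the single line $\norm{a+b}_2\geq\norm{a}_2-\norm{b}_2$. The triangle inequality is of course a relative of Cauchy--Schwarz. The saving comes from applying it to $\partial f$ itself, so that there are no signs to remove and no conjugate sum to introduce and estimate. Other approaches on graphs need further tools, such as network flows \cite{alon} or evolving sets \cite{montenegro}.

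The ingredients have precedents. The closest is due to Berinde, Gilbert, Indyk, Karloff and Strauss \cite[Section 2.2]{bgiks}, from whom we take the splitting. They separate the largest term in each row of a matrix--vector product from the remaining terms, in order to prove a restricted isometry property for unbalanced expanders in $\ell^p$ with $p$ close to $1$. Our observation is that, with two terms per row, the splitting can be used at $p=2$ and then proves the Cheeger inequality outright. The level-set count in the form we use also underlies Charikar's rounding of the linear program for densest subgraphs \cite{charikar}.

The sharp bound is not new for graphs: estimates of the form $d-\sqrt{d^2-h^2}$ go back to Mohar \cite{mohar}. Hayes \cite{hayes} proved a closely related bound on the spectral radius of a graph that has an orientation of small indegree; see also \cite{dm}. Later Cheeger inequalities on complexes, for other constants and operators, can be found in \cite{jz,bd}.

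\section{Main Results}

\subsection{Simplicial Complexes}
Throughout, $X$ is a finite abstract simplicial complex of dimension $m\geq1$, and $S_k$ is its set of $k$-simplexes. If $s\in S_{m-1}$ is contained in $\sigma\in S_m$, then $s$ is a \emph{face} of $\sigma$ and $\sigma$ is a \emph{coface} of $s$. Each $m$-simplex has $m+1$ faces. A \emph{boundary face} is a face with exactly one coface. The complex is \emph{non-branching} if no face has more than two cofaces, and it is a \emph{simplicial $m$-ball} if it triangulates a closed $m$-dimensional ball.

\subsection{Chain and Cochain Complexes}
Fix an orientation of each simplex. For $F=\R$ or $\Z_2$, we identify both the chain space $C_k(F)$ and the cochain space $C^k(F)$ with the functions $S_k\to F$. The boundary map is written $\partial$, and its transpose is the coboundary map $\delta$. On $m$-chains,
\[ (\partial f)(s)=\sum_{\sigma\text{ coface of }s}\pm f(\sigma), \]
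with the plus sign when $\sigma$ induces the chosen orientation of $s$. Real chains carry the Euclidean norm $\norm{\cdot}_2$. A chain $\phi$ over $\Z_2$ is treated as a set of simplexes, and $\norm{\phi}$ is its size. For $\phi\subseteq S_m$, the set $\partial\phi$ consists of the faces with an odd number of cofaces in $\phi$.

A set of oriented $m$-simplexes is \emph{similarly oriented} if any two of them with a common face induce opposite orientations on it.

\subsection{Eigenvalues and Cheeger Numbers}
Since $X$ has no $(m+1)$-simplexes, its top Laplacian is $L_m=\delta\partial$ and $\im\partial_{m+1}=0$. The definitions of \cite{skm} therefore read
\[ \lambda_m=\min_{\substack{f\in C_m(\R)\\ \norm{f}_2=1}}\norm{\partial f}_2^2,
   \qquad
   h_m=\min_{\emptyset\neq\phi\subseteq S_m}\frac{\norm{\partial\phi}}{\norm{\phi}}. \]
For $m>1$, their counterparts on the cochain complex are
\[ \lambda^{m-1}=\min_{\substack{f\in C^{m-1}(\R)\\ f\perp\im\delta,\ \norm{f}_2=1}}\norm{\delta f}_2^2,
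   \qquad
   h^{m-1}=\min_{\substack{\phi\in C^{m-1}(\Z_2)\\ \phi\notin\im\delta}}
   \frac{\norm{\delta\phi}}{\min_{\psi\in\im\delta}\norm{\phi+\psi}}. \]

\subsection{Main Results}
We begin with the chain complex. The following is \cite[Theorem 2.7]{skm}, with a sharper intermediate bound inserted in part (2).

\begin{theorem}\label{main}
Let $X$ be a simplicial complex of dimension $m\geq1$.
\begin{enumerate}
\item If some $\phi\subseteq S_m$ attaining $h_m$ can be similarly oriented, then $h_m\geq\lambda_m$.
\item If $X$ is non-branching, then
\[ \lambda_m\ \geq\ m+1-\sqrt{(m+1)^2-h_m^2}\ \geq\ \frac{h_m^2}{2(m+1)}. \]
\end{enumerate}
\end{theorem}

Part (1) allows branching, and part (2) allows non-orientable complexes. Examples in \cite{skm} show that each part fails without its hypothesis. For part (1) we use the same test vector as that paper.

\begin{proof}[Proof of part (1)]
Let $g\in C_m(\R)$ be the sum of the simplexes of $\phi$, similarly oriented. Three signs cannot be pairwise opposite, so a face $s$ has at most two cofaces in $\phi$. The coefficient $(\partial g)(s)$ is $\pm1$ if there is exactly one, and is $0$ otherwise. Hence $\lambda_m\leq\norm{\partial g}_2^2/\norm{g}_2^2=\norm{\partial\phi}/\norm{\phi}=h_m$.
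\end{proof}

\begin{proof}[Proof of part (2)]
Write $d=m+1$ and $h=h_m$, and let $f\in C_m(\R)$ have $\norm{f}_2=1$. Each coefficient $(\partial f)(s)$ is a sum of at most two terms $\pm f(\sigma)$. Call the term of larger absolute value $a(s)$ and the other $b(s)$, breaking ties arbitrarily and taking missing terms to be $0$. Every $m$-simplex supplies $d$ terms, so
\begin{equation}\label{split}
\partial f=a+b,\qquad \norm{a}_2^2+\norm{b}_2^2=d.
\end{equation}

For $t>0$ let $\phi_t=\{\sigma: f(\sigma)^2>t\}$. A face $s$ has exactly one coface in $\phi_t$ if and only if $s\in\partial\phi_t$, and two if and only if $b(s)^2>t$. Counting the $d$ faces of each simplex in $\phi_t$ gives
\[ 2\,\#\{s: b(s)^2>t\}=d\norm{\phi_t}-\norm{\partial\phi_t}
   \leq(d-h)\,\#\{\sigma: f(\sigma)^2>t\}. \]
Every vector $x$ satisfies $\int_0^\infty\#\{i:x_i^2>t\}\,dt=\norm{x}_2^2$, so integration yields $\norm{b}_2^2\leq(d-h)/2$. By \eqref{split} and the triangle inequality,
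\[ \norm{\partial f}_2\geq\norm{a}_2-\norm{b}_2
   \geq\sqrt{\frac{d+h}{2}}-\sqrt{\frac{d-h}{2}}\geq0. \]
Squaring and minimizing over $f$, we obtain
\[ \lambda_m\geq d-\sqrt{d^2-h^2}=\frac{h^2}{d+\sqrt{d^2-h^2}}\geq\frac{h^2}{2d}. \qedhere \]
\end{proof}

The main theorem is now proved. We turn to its negative companion for the cochain complex, \cite[Proposition 2.10]{skm}.

\begin{proposition}\label{cochain}
For all $m>1$ and $k\geq1$ there are simplicial $m$-balls $X_k$ and $Y_k$ with
\begin{enumerate}
\item $\lambda^{m-1}(X_k)\geq\frac{(m-1)^2}{2(m+1)}$ and $h^{m-1}(X_k)\leq\frac1k$;
\item $\lambda^{m-1}(Y_k)\leq\frac{1}{m^{k-1}}$ and $h^{m-1}(Y_k)\geq\frac1k$.
\end{enumerate}
\end{proposition}

The two families and the next lemma come from \cite{skm}. We shorten the verification by describing both families with one tree, which avoids any analysis of the structure of minimal cochains. We use the standard facts that a simplicial ball is non-branching and orientable and has no cohomology in positive degrees. The \emph{depth} of an $m$-simplex $\sigma$ in a ball $X$ is the least size of a $\Z_2$-cochain with coboundary $\sigma$, and $\rad(X)$ is the largest depth.

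\begin{lemma}\label{ball}
A simplicial $m$-ball $X$ with $m>1$ has $\lambda^{m-1}=\lambda_m$ and $h^{m-1}=1/\rad(X)$.
\end{lemma}

\begin{proof}
Over either field, $\delta:C^{m-1}\to C^m$ is onto and its kernel is $\delta(C^{m-2})$. Over $\R$, it follows that $\lambda^{m-1}$ and $\lambda_m$ are the least nonzero eigenvalues of $\partial\delta$ and $\delta\partial$, which agree. Over $\Z_2$, it follows that depths are finite and that the denominator in $h^{m-1}$ is the least size of a cochain with coboundary $\delta\phi$. Adding one minimal cochain for each simplex of $\delta\phi$ bounds this size by $\rad(X)\norm{\delta\phi}$. Equality holds when $\delta\phi$ is a single simplex of largest depth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cochain}]
(1) Let $X_1$ be a single $m$-simplex $\rho$. Form $X_{k+1}$ from $X_k$ by attaching, along each boundary face $s$, a simplex $s\cup\{w_s\}$ with its own new vertex $w_s$. Each attachment preserves the property of being a ball. Under the relation of sharing a face, the $m$-simplexes of $X_k$ form a tree with root $\rho$ and $k$ generations. There are $(m+1)m^{k-1}$ boundary faces.

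Any $n\geq1$ vertices of a tree span fewer than $n$ edges. So $n$ of the $m$-simplexes have a boundary of size at least $(m+1)n-2n$, and $h_m\geq m-1$. Theorem \ref{main} and Lemma \ref{ball} give the bound on $\lambda^{m-1}$. Next, suppose that $\delta\psi=\rho$ over $\Z_2$, and let $\chi_j=S_m(X_j)$ for $1\leq j\leq k$. Then $\langle\psi,\partial\chi_j\rangle=\langle\rho,\chi_j\rangle=1$, so $\psi$ meets each of the $k$ disjoint sets $\partial\chi_j$. Thus $\rad(X_k)\geq k$ and $h^{m-1}\leq1/k$.

(2) Take one new vertex $v$, and add to $X_k$ the simplex $s\cup\{v\}$, with its subsets, for every boundary face $s$. Then delete $\rho$, keeping its proper subsets, and call the result $Y_k$. The complex $Y_1$ is a simplex subdivided at an interior point $v$, and $Y_{k+1}$ arises from $Y_k$ by subdividing each $s\cup\{v\}$ at an interior point $w_s$. Hence $Y_k$ is a ball with $m+1$ boundary faces and at least $(m+1)m^{k-1}$ simplexes of dimension $m$. Using their similarly oriented sum as a test vector gives $\lambda^{m-1}=\lambda_m\leq1/m^{k-1}$.

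Extend the tree by one generation, making $s\cup\{v\}$ a child of the coface of $s$ in $X_k$. The path in this tree from any $\sigma\in S_m(Y_k)$ to $\rho$ crosses at most $k$ faces. Since $\rho$ was deleted, the sum of these faces has coboundary $\sigma$ in $Y_k$. Thus $\rad(Y_k)\leq k$ and $h^{m-1}\geq1/k$.
\end{proof}

\section{Discussion and Open Problems}

The first bound in Theorem \ref{main}(2) is an equality for a single simplex, where $h_m=\lambda_m=m+1$. It is also asymptotically exact on the balls $X_k$. With similar orientations, $L_m=(m+1)I-A_k$, where $A_k$ is the adjacency matrix of the tree of $X_k$. These trees exhaust the $(m+1)$-regular tree, so the largest eigenvalue of $A_k$ tends to its spectral radius $2\sqrt m$ (see \cite{dm}). Hence $\lambda_m(X_k)\to m+1-2\sqrt m$, which is the value of the bound at $h_m=m-1$.

Because no difference of squares is factored, the exponent $2$ plays no special role in the proof. Replacing squares by $p$-th powers of absolute values shows that, for non-branching $X$ and $1\leq p<\infty$,
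\[ \norm{\partial f}_p\geq
\left[\Bigl(\frac{m+1+h_m}{2}\Bigr)^{1/p}-\Bigl(\frac{m+1-h_m}{2}\Bigr)^{1/p}\right]\norm{f}_p. \]
The usual route to Cheeger inequalities for $p$-Laplacians needs an additional pointwise estimate for differences of $p$-th powers; compare \cite{km}.

Two questions are not addressed here.
\begin{enumerate}
\item Sharpness -- For fixed $m$, at which other values of $h_m$ can the first bound in Theorem \ref{main}(2) be approached by non-branching complexes?
\item Branching -- If a face has three or more cofaces, then $b(s)$ becomes a sum of several terms, and both the norm identity in \eqref{split} and the count after it can fail. Is there a useful weaker hypothesis that still forces a gap between $\norm{a}_2$ and $\norm{b}_2$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon.
\newblock Eigenvalues and expanders.
\newblock {\em Combinatorica}, 6(2):83--96, 1986.

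\bibitem{alonmilman}
N.~Alon and V.D. Milman.
\newblock $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators.
\newblock {\em J. Combin. Theory Ser. B}, 38(1):73--88, 1985.

\bibitem{bss}
A.S. Bandeira, A.~Singer, and T.~Strohmer.
\newblock {\em Mathematics of Data Science}.
\newblock arXiv:2607.11938, 2026.

\bibitem{bgiks}
R.~Berinde, A.C. Gilbert, P.~Indyk, H.~Karloff, and M.J. Strauss.
\newblock Combining geometry and combinatorics: a unified approach to sparse signal recovery.
\newblock arXiv:0804.4666, 2008.

\bibitem{bd}
M.B. Botnan and R.~Dong.
\newblock Cheeger inequalities for the persistent Laplacian.
\newblock arXiv:2606.02846, 2026.

\bibitem{charikar}
M.~Charikar.
\newblock Greedy approximation algorithms for finding dense components in a graph.
\newblock In {\em APPROX 2000}, Lecture Notes in Comput. Sci. 1913, pages 84--95. Springer, 2000.

\bibitem{cdm}
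S.~Chatterjee, P.~Diaconis, and L.~Miclo.
\newblock A random walk on the Rado graph.
\newblock arXiv:2205.06894, 2022.

\bibitem{cheeger}
J.~Cheeger.
\newblock A lower bound for the smallest eigenvalue of the Laplacian.
\newblock In {\em Problems in Analysis}, pages 195--199. Princeton Univ. Press, 1970.

\bibitem{chung}
F.~Chung.
\newblock Random walks and local cuts in graphs.
\newblock {\em Linear Algebra Appl.}, 423(1):22--32, 2007.

\bibitem{dodziuk}
J.~Dodziuk.
\newblock Difference equations, isoperimetric inequality and transience of certain random walks.
\newblock {\em Trans. Amer. Math. Soc.}, 284:787--794, 1984.

\bibitem{dk}
D.~Dotterrer and M.~Kahle.
\newblock Coboundary expanders.
\newblock arXiv:1012.5316, 2010.

\bibitem{dm}
Z.~Dvo\v{r}\'ak and B.~Mohar.
\newblock Spectral radius of finite and infinite planar graphs and of graphs of bounded genus.
\newblock arXiv:0907.1591, 2009.

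\bibitem{hayes}
T.P. Hayes.
\newblock A simple condition implying rapid mixing of single-site dynamics on spin systems.
\newblock In {\em Proceedings of FOCS 2006}. IEEE, 2006.

\bibitem{jz}
J.~Jost and D.~Zhang.
\newblock Cheeger inequalities on simplicial complexes.
\newblock arXiv:2302.01069, 2023.

\bibitem{km}
M.~Keller and D.~Mugnolo.
\newblock General Cheeger inequalities for $p$-Laplacians on graphs.
\newblock arXiv:1509.06062, 2015.

\bibitem{mohar}
B.~Mohar.
\newblock Isoperimetric inequalities, growth, and the spectrum of graphs.
\newblock {\em Linear Algebra Appl.}, 103:119--131, 1988.

\bibitem{montenegro}
R.~Montenegro.
\newblock Sharp edge, vertex, and mixed Cheeger type inequalities for finite Markov kernels.
\newblock arXiv:math/0606167, 2006.

\bibitem{skm}
J.~Steenbergen, C.~Klivans, and S.~Mukherjee.
\newblock A Cheeger-type inequality on simplicial complexes.
\newblock {\em Adv. in Appl. Math.}, 56:56--77, 2014.
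\newblock Statement numbers refer to arXiv:1209.5091.

\end{thebibliography}

\end{document}
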